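\documentclass[12pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[a4paper, margin=1in]{geometry}
\usepackage[colorlinks,linkcolor=black,citecolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\title{An elementary evaluation of a family of cellular integrals}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of Tosi's evaluation of a family of cellular integrals on moduli spaces of curves of genus zero. The relation between odd and even dimensions comes from one integration by parts. The generating series of the even-dimensional integrals is then identified with the growth exponent of a function of one real variable, and Euler's reflection integral determines this exponent.
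\end{abstract}

\maketitle

\tableofcontents

\section*{Introduction}

Since Beukers' proof \cite{Beu79} of the irrationality of $\zeta(2)$ and $\zeta(3)$, integrals of rational functions over the unit cube have been a standard source of linear forms in zeta values. Brown \cite{Bro09,Bro16} placed many of them in a common framework, that of \emph{cellular integrals} on the moduli spaces $\mathfrak{M}_{0,l+3}$ of marked curves of genus zero. In \cite[Remark 8.7]{Bro09} he asked for the values of
\[
    \xi_l=\int_{[0,1]^l}\frac{dx_1\dots dx_l}{(1-x_1x_2)(1-x_2x_3)\dots(1-x_{l-1}x_l)}, \qquad l\ge 2.
\]
We put $\xi_0=\xi_1=1$. The answer was found by Tosi, and our aim is to prove it again by elementary means.

\begin{theorem}[{\cite[Theorem 1]{Tos26}}]
\label{thm:main}
We have the identity of power series
\begin{equation}
\label{eq:even}
    1+\sum_{n=1}^\infty \xi_{2n}t^n=\frac{\arcsin(\pi\sqrt t)}{\pi\sqrt t},
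\end{equation}
and for every $m\ge 0$
\begin{equation}
\label{eq:odd}
    \xi_{2m+1}=\sum_{h=0}^m \xi_{2h}\xi_{2m-2h}.
\end{equation}
\end{theorem}

The only earlier proof known to us is the one in \cite{Tos26}. It integrates out one variable at a time and expands the resulting functions in hyperlogarithms by Panzer's algorithm \cite{Pan15}. It then analyses a recurrence for the coefficients and concludes with Hoffman's formula \cite{Hof17} for sums of multiple zeta values with even arguments.

A second route is implicit in operator theory. The number $\xi_l$ is the top left entry of the $l$-th power of the Hilbert matrix $\bigl(1/(i+j+1)\bigr)_{i,j\ge0}$. It is therefore a moment of a spectral measure, which is known from the diagonalization of this matrix by Rosenblum \cite{Ros58}; see also \cite[Section 4.1]{KS16}. On this route the difficulty lies in finding the measure, which takes an inversion theorem for an integral transform or the orthogonality relations of the continuous dual Hahn polynomials.

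The proof below works with the same partial integrals as \cite{Tos26}, but never computes them. An integration by parts shows that they satisfy a differential recurrence, whose value at $x=0$ is \eqref{eq:odd}. The same recurrence shows that their generating series in $z$ grows like $(1-x)^{-a}$ as $x\to1$, where $a=\sum_m\xi_{2m}z^{2m+1}$. This series solves an integral equation which allows such growth only if $\sin\pi a=\pi z$, and that is \eqref{eq:even}. No multiple zeta values, spectral theory or Fourier inversion are involved. Apart from basic real analysis, we use only Euler's integral
\begin{equation}
\label{eq:euler}
    \int_0^\infty \frac{s^{a-1}}{1+s}\,ds=\frac{\pi}{\sin\pi a}\qquad(0<a<1).
\end{equation}

Our two lemmas are proved in full, but both have precedents in work on the Hilbert matrix. The substitution in Lemma~\ref{lem:growth} is that of Diamantopoulos and Siskakis \cite{DS00}, and estimates of the same kind appear in \cite{LMW19}. Lemma~\ref{lem:parts} is a first-order version of the commutation relations used in \cite{Ros58,Gru82,AMS12}; on Taylor coefficients, its second identity is a case of the intertwining relation in \cite[Section 2]{KS16}. What we add is the recurrence of Proposition~\ref{prop:rec} and the interpretation of the unknown series $a$ as an exponent.

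The first section introduces the partial integrals and bounds their growth. The second section contains the recurrence and the proof of Theorem~\ref{thm:main}. A closing remark, not needed for the proof, explains \eqref{eq:odd} by a change of variables.

\section{Study of the partial integrals}

\subsection{An integral operator}

For a non-negative, continuous and integrable function $g$ on $[0,1)$, let
\[
    Kg(x)=\int_0^1\frac{g(y)}{1-xy}\,dy=\sum_{k=0}^\infty x^k\int_0^1 y^kg(y)\,dy \qquad (0\le x<1).
\]
Thus $Kg$ is a power series with non-negative coefficients that converges on $[0,1)$. Its behaviour near $x=1$ is governed by Euler's integral.

\begin{lemma}
\label{lem:growth}
Let $0<a<1$ and $g(x)=(1-x)^{-a}\varphi(x)$, where $\varphi$ is non-negative, continuous and bounded on $[0,1)$. Then
\[
    (1-x)^aKg(x)\le\frac{\pi}{\sin\pi a}\,\sup\varphi.
\]
If moreover $\varphi(x)\to C$ as $x\to1$, then $(1-x)^aKg(x)\to \pi C/\sin\pi a$.
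\end{lemma}

\begin{proof}
Substitute $y=s/(s+1-x)$ with $0<s<\infty$. Since
\[
    \frac{1-x}{1-y}=s+1-x,\qquad \frac{dy}{1-xy}=\frac{ds}{(1+s)(s+1-x)},
\]
we get
\[
    (1-x)^aKg(x)=\int_0^\infty\varphi\Bigl(\frac{s}{s+1-x}\Bigr)\frac{(s+1-x)^{a-1}}{1+s}\,ds.
\]
The integrand is at most $(\sup\varphi)\,s^{a-1}/(1+s)$. The bound now follows from \eqref{eq:euler}, and the limit from \eqref{eq:euler} and dominated convergence.
\end{proof}

\subsection{Iterating the operator}

Define $g_0=1$ and $g_{l+1}=Kg_l$. By induction, Lemma~\ref{lem:growth} with $a=1/2$ gives
\begin{equation}
\label{eq:bound}
    0\le g_l(x)\le\pi^l(1-x)^{-1/2},
\end{equation}
so each $g_l$ is integrable and the definition makes sense. Written out for $l\ge1$, it reads
\[
    g_l(x)=\int_{[0,1]^l}\frac{dx_1\dots dx_l}{(1-x_1x_2)\dots(1-x_{l-1}x_l)(1-x_lx)}.
\]
Hence $g_l(0)=\xi_l$ for all $l\ge0$. In particular, $\xi_l\le\pi^l$.

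\section{Main result}

\subsection{A differential recurrence}

Let $D$ be the operator $Df(x)=(1-x)f'(x)$. We write $xf$ for the function $x\mapsto xf(x)$.

\begin{lemma}
\label{lem:parts}
For all $l\ge0$, we have
\[
    D(xg_{l+1})=\xi_l+KDg_l,\qquad Dg_{l+1}=KD(xg_l).
\]
\end{lemma}

\begin{proof}
Differentiation under the integral sign gives
\[
    D(xg_{l+1})(x)=\int_0^1\frac{1-x}{(1-xy)^2}\,g_l(y)\,dy,\qquad
    Dg_{l+1}(x)=\int_0^1\frac{1-x}{(1-xy)^2}\,yg_l(y)\,dy.
\]
The common kernel is the derivative in $y$ of $-(1-y)/(1-xy)$. For $f=g_l$ or $f=xg_l$, we integrate by parts:
\[
    \int_0^1\frac{1-x}{(1-xy)^2}\,f(y)\,dy=f(0)+\int_0^1\frac{(1-y)f'(y)}{1-xy}\,dy=f(0)+KDf(x).
\]
The boundary term at $y=1$ vanishes by \eqref{eq:bound}, and the resulting integral converges absolutely because $f'\ge0$. Finally, $f(0)$ equals $\xi_l$ in the first case and $0$ in the second.
\end{proof}

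Starting from $Dg_0=0$ and applying the two identities alternately, we find
\[
    D(xg_1)=g_0,\qquad Dg_2=g_1,\qquad D(xg_3)=g_2+\xi_2g_0,\qquad Dg_4=g_3+\xi_2g_1.
\]
The general pattern is as follows.

\begin{proposition}
\label{prop:rec}
For all $m\ge0$, we have
\[
    Dg_{2m}=\sum_{h=0}^{m-1}\xi_{2h}\,g_{2m-1-2h},\qquad
    D(xg_{2m+1})=\sum_{h=0}^{m}\xi_{2h}\,g_{2m-2h}.
\]
\end{proposition}

\begin{proof}
For $m=0$ the first formula says $Dg_0=0$. Suppose that it holds for some $m$. By Lemma~\ref{lem:parts}, applying $K$ and adding $\xi_{2m}=\xi_{2m}g_0$ gives the second formula for $m$. Applying $K$ once more gives the first formula for $m+1$.
\end{proof}

\subsection{Final computation}

The two parts of the theorem are obtained from Proposition~\ref{prop:rec} at the two ends of the interval.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Since $D(xf)(0)=f(0)$, the second formula of Proposition~\ref{prop:rec} at $x=0$ is exactly \eqref{eq:odd}.

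To prove \eqref{eq:even}, fix $0<z<1/5$ and set
\[
    a=\sum_{m=0}^\infty\xi_{2m}z^{2m+1},\qquad
    P=\sum_{m=0}^\infty z^{2m}g_{2m},\qquad
    Q=\sum_{m=0}^\infty z^{2m+1}g_{2m+1}.
\]
By \eqref{eq:bound}, we have $0<a\le z/(1-\pi^2z^2)<1/2$, and $P$ and $Q$ converge on $[0,1)$. As the $g_l$ are power series with non-negative coefficients, we may apply $K$ and $d/dx$ term by term. Thus $G=P+Q$ satisfies
\begin{equation}
\label{eq:resolvent}
    G=1+zKG,
\end{equation}
and Proposition~\ref{prop:rec} becomes $DP=aQ$ and $D(xQ)=aP$.

Put $Y=P+xQ\ge1$. Adding the last two equations gives
\[
    (1-x)Y'=aG=aY+a(1-x)Q,
\]
that is,
\[
    \frac{d}{dx}\log\bigl((1-x)^aY\bigr)=\frac{aQ}{Y}.
\]
The right-hand side lies between $0$ and $a/x$, so it is bounded near $x=1$. Hence $(1-x)^aY$ has a finite limit $C>0$ as $x\to1$. Since $Y\le G\le Y/x$, the continuous function $(1-x)^aG$ also tends to $C$, and in particular it is bounded on $[0,1)$.

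Now multiply \eqref{eq:resolvent} by $(1-x)^a$ and let $x\to1$. Lemma~\ref{lem:growth} yields
\[
    C=\frac{\pi z}{\sin\pi a}\,C.
\]
Therefore $\sin\pi a=\pi z$. As $0<a<1/2$, this means
\[
    \sum_{m=0}^\infty\xi_{2m}z^{2m+1}=\frac{\arcsin(\pi z)}{\pi}.
\]
This holds for all $0<z<1/5$, so it is an identity of power series. Dividing by $z$ and setting $t=z^2$ gives \eqref{eq:even}.
\end{proof}

\begin{remark}
In \cite[Sections 1.3 and 1.4]{Tos26}, Tosi looks for an explanation of \eqref{eq:odd} of the kind predicted by the period conjecture, and obtains one for $m=1$ from Stokes' theorem. The following derivation works for all $m$ and stays within the rules of Kontsevich and Zagier \cite{KZ01}. The substitution $x_i=w_i/(1+w_i)$ gives
\[
    \xi_l=\int_{(0,\infty)^l}\frac{dw_1\dots dw_l}{\prod_{i=0}^{l}(1+w_i+w_{i+1})},\qquad w_0=w_{l+1}=0.
\]
For $l=2m+1$, cut the domain into regions $R_0,\dots,R_m$, where $R_h$ is the set on which $c=w_{2h+1}$ is the smallest coordinate of odd index. Parametrize the interior of $R_h$ by
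\[
    w_i=c+(1+c)v_i\quad(i\text{ odd}),\qquad w_i=(1+c)v_i\quad(i\text{ even}),
\]
where $v_0=v_{2h+1}=v_{2m+2}=0$, while $c$ and the other $2m$ variables $v_i$ range over $(0,\infty)$. The Jacobian is $(1+c)^{2m}$, and each of the $2m+2$ factors in the denominator becomes $(1+c)(1+v_i+v_{i+1})$. Since $v_{2h+1}=0$, the integral over $R_h$ splits as
\[
    \xi_{2h}\,\xi_{2m-2h}\int_0^\infty\frac{dc}{(1+c)^2}=\xi_{2h}\,\xi_{2m-2h}.
\]
Each term of \eqref{eq:odd} is thus the contribution of one region.
\end{remark}

\end{document}
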